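\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\mathbb{R}^2}
\newcommand{\Hr}{H^1_r(\RD)}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Chern-Simons-Schr\"odinger equation]{A sharp nodal multiplicity result for the Chern-Simons-Schr\"odinger equation with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the radial Chern-Simons-Schr\"odinger equation with coupling constant $q$ and a nonlinearity $g$ of Berestycki-Gallou\"et-Kavian type. Cunha, d'Avenia, Pomponio and Siciliano found $n$ solutions for $q$ below a non-explicit threshold $q_n$. Under the same assumptions we find a solution with exactly $k$ nodes for every $q<c(k+1)^{-8}$ and for almost every $q<c(k+1)^{-2}$. For a wide class of $g$, containing all the powers, every $q<c(k+1)^{-2}$ is allowed. The exponent $2$ is optimal: if $g$ is bounded above by a subcubic power, no such solution exists for $q>C(k+1)^{-2}$. If instead $g$ has at least cubic growth, all the values of $k$ occur for almost every $q$ below an explicit threshold.
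\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Chern-Simons-Schr\"odinger equation
\begin{equation}\label{eq}
-\Delta u+2qu\int_{|x|}^\infty\frac{u^2(s)}{s}h_u(s)\,ds+qu\frac{h_u^2(|x|)}{|x|^2}=g(u)\quad\text{in }\RD,
\end{equation}
where $q>0$, $u$ is radial and $h_u(r)=\int_0^r su^2(s)\,ds$. Its solutions are the profiles of standing waves of a planar Schr\"odinger field coupled to a Chern-Simons gauge field; see \cite{BHS} and \cite[Section 2]{CDPS}. The associated energy, on the space $\Hr$ of radial $H^1$ functions, is
\[
J_q(u)=\frac1{2\pi}\int_{\RD}\Big(\frac12|\nabla u|^2+\frac q2\,\frac{u^2h_u^2}{|x|^2}-G(u)\Big)dx,\qquad G(s)=\int_0^sg(\tau)\,d\tau .
\]

We work with the conditions of Berestycki, Gallou\"et \& Kavian \cite{BGK}, in the form given to them by Hirata, Ikoma \& Tanaka \cite{HIT}:
\begin{itemize}[leftmargin=3.5em]
\item[(g0)] $g$ is continuous and odd;
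\item[(g1)] $\limsup_{s\to+\infty}g(s)e^{-\alpha s^2}\le0$ for all $\alpha>0$;
\item[(g2)] $-\infty<\liminf_{s\to0}g(s)/s\le\limsup_{s\to0}g(s)/s<0$;
\item[(g3)] $G(\zeta_0)>0$ for some $\zeta_0>0$.
\end{itemize}
Under (g0)--(g3), Cunha, d'Avenia, Pomponio \& Siciliano \cite[Theorem 1.1]{CDPS} proved that for each $n$ there is $q_n>0$ such that \eqref{eq} has $n$ solutions whenever $q<q_n$. Their threshold comes from an argument by contradiction and is not estimated, and the nodal structure of the solutions is not determined. We address both points.

By a \emph{solution} we mean a nontrivial radial solution in $C^2(\RD)\cap H^1(\RD)$. We call it \emph{$k$-nodal} if it has exactly $k$ zeros in $0<r<\infty$; each zero is then a change of sign. Let $\beta$ be the first positive zero of $G$. One part of our main result uses two further conditions:
\begin{itemize}[leftmargin=3.5em]
\item[(g4)] $g(\beta)>0$;
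\item[(g5)] at least one of the following holds:
\begin{itemize}
\item[(a)] $g$ vanishes somewhere in $(\beta,\infty)$;
\item[(b)] $\liminf_{s\to+\infty}G(s)/s^3>0$;
\item[(c)] $G(s)\to+\infty$ as $s\to+\infty$ and $\limsup_{s\to+\infty}sg(s)/G(s)<3$.
\end{itemize}
\end{itemize}
Condition (g4) is the classical one for the existence of a soliton on the line \cite{BL1}. Both conditions hold for $|s|^{p-1}s-s$ with any $p>1$. They also hold for the cubic-quintic nonlinearity $-s+as^3-s^5$ and the saturable one $-s+as^3/(1+s^2)$ whenever (g3) does, and for $s(e^{|s|^a}-2)$ with $0<a<2$.

\begin{theorem}\label{main}
Assume {\rm(g0)--(g3)}. There is $c>0$, depending only on $g$, such that for each integer $k\ge0$ equation \eqref{eq} has a $k$-nodal solution
\begin{enumerate}[label={\rm(\roman*)}]
\item for every $q\in(0,c(k+1)^{-8})$;
\item for almost every $q\in(0,c(k+1)^{-2})$;
\item for every $q\in(0,c(k+1)^{-2})$, if {\rm(g4)} and {\rm(g5)} hold too.
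\end{enumerate}
\end{theorem}

Part (i) contains the theorem of \cite{CDPS}, with $q_n=cn^{-8}$ and with solutions having $0,1,\dots,n-1$ nodes. Parts (ii) and (iii) raise the number of solutions to the order $q^{-1/2}$. The range of $q$ in these two parts is optimal, up to the constant.

\begin{theorem}\label{sharp}
Assume {\rm(g0)}, {\rm(g2)} and $\limsup_{s\to+\infty}g(s)/s^p<\infty$ for some $p\in(1,3)$. There is $C>0$, depending only on $g$, such that if \eqref{eq} has a $k$-nodal solution, then $q\le C(k+1)^{-2}$.
\end{theorem}

The restriction $p<3$ cannot be removed.

\begin{theorem}\label{cubic}
Assume {\rm(g0)--(g3)} and $\ell:=\liminf_{s\to+\infty}G(s)/s^4\in(0,\infty]$. Then, for almost every $q\in(0,\ell^2)$, equation \eqref{eq} has a $k$-nodal solution for every $k\ge0$. If $sg(s)\ge\theta G(s)$ for all $s$ and some $\theta>4$, this is true for every $q>0$.
\end{theorem}

Our solutions come from a minimax over odd families of functions with at most $k$ changes of sign. Combining symmetric minimax arguments with deformations that do not create zeros is a known idea; see Heinz \cite{He} and, for parabolic flows, Wei \& Weth \cite{WW}. Here the deformation is one step of a convex-concave splitting, which is available because the nonlocal term is convex. We couple it with the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{J}. To reach every $q$ we truncate the nonlocal term, following \cite{JL,CDPS}. The compactness argument by which the truncation is removed in \cite{CDPS} is replaced by explicit estimates on the radial Hamiltonian. The same Hamiltonian gives Theorem \ref{sharp}.

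Let us compare these statements with what is known for $g(s)=|s|^{p-1}s-s$. Positive solutions were found by Byeon, Huh \& Seok \cite{BHS} and, for $p<3$, by Pomponio \& Ruiz \cite{PR}, who also proved nonexistence for large $q$ in that range. Infinitely many solutions were obtained by Huh \cite{Hu} for $p>5$ and by Seok \cite{Se} for $p>3$; Perera \cite{Pe} has recently treated the zero-mass equation for $p>3$. Deng, Peng \& Shuai \cite{DPS} constructed $k$-nodal solutions for $p>5$. For $3<p<5$, Liu, Ouyang \& Zhang \cite{LOZ} found a sign-changing solution, and infinitely many under a restriction on the parameters, without prescribing the number of nodes. We know of no earlier estimate of $q_n$ under (g0)--(g3), of no upper bound on the number of nodes, and of no infinite family of solutions with fixed frequency in the cubic case.

\begin{remark}
For $g(s)=|s|^{p-1}s-s$ our results on $k$-nodal solutions read as follows.
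\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$1<p<3$ & $p=3$ & $p>3$\\
\hline
existence for all $q<c(k+1)^{-2}$, & existence for all $q<c(k+1)^{-2}$ & existence\\
nonexistence for $q>C(k+1)^{-2}$ & and for a.e.\ $q<1/16$ & for all $q>0$\\
\hline
\end{tabular}
\end{center}
Two questions are left open. We do not know whether Theorem \ref{main}{\rm(iii)} holds without {\rm(g4)} and {\rm(g5)}. Moreover, Theorem \ref{sharp} bounds the number of nodes, not the number of solutions.
\end{remark}

In Section \ref{s2} we write \eqref{eq} as a system of ordinary differential equations and collect some identities. Sections \ref{s3}, \ref{s4} and \ref{s5} contain the proofs of the three theorems.

The letters $c,C$ stand for positive constants whose value may vary. We abbreviate $\int f=\int_0^\infty f(r)\,r\,dr$. An integral in which a differential is displayed is an ordinary one-dimensional integral.

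\section{Local form of the equation}\label{s2}

For $u\in\Hr$ and $h=h_u$, put
\[
A(u)=\int (u')^2,\qquad N(u)=\int\frac{u^2h^2}{r^2},\qquad V_u(r)=\frac{h^2(r)}{r^2}+2\int_r^\infty\frac{u^2h}{s}\,ds .
\]
Then $J_q=\frac12A+\frac q2N-\int G$, and \eqref{eq} reads $-\Delta u+qV_uu=g(u)$. H\"older's inequality gives $h(r)\le C\|u\|_{H^1}^2\min\{r^{4/3},1\}$. Since $h'=ru^2$, an integration by parts yields
\begin{equation}\label{NV}
N(u)=\frac23\int_0^\infty\frac{h^3}{r^3}\,dr,\qquad V_u(r)=2\int_r^\infty\frac{h^2}{s^3}\,ds
\end{equation}
(this is the form used in \cite{Pe}). Hence $N$ is convex, $\|V_u\|_\infty\le C\|u\|_{H^1}^4$, and $N$ is a continuous polynomial of degree six, with $N'(u)[v]=2\int V_uuv$ and $\int V_uu^2=3N(u)$.

\begin{lemma}\label{ineq}
For $u\in\Hr$ we have $\int u^4\le2\sqrt{A(u)N(u)}$ and $N(u)\le\big(\int|u|^3\big)^2$.
\end{lemma}

\begin{proof}
The first inequality is from \cite{BHS}: write $\int u^4=-2\int_0^\infty uu'h\,dr$ and use the Cauchy-Schwarz inequality. For the second, set $\tau=r^2/2$ and $f(\tau)=u^2(r)$, and let $|\cdot|_{3/2}$ be the norm of $L^{3/2}(d\tau)$. Then $h=\int_0^\tau f\,d\tau'\le|f|_{3/2}\,\tau^{1/3}$. By the inequalities of H\"older and Hardy,
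\[
N(u)=\frac12\int_0^\infty f\,\frac{h^2}\tau\,d\tau\le\frac12|f|_{3/2}^{3/2}\int_0^\infty f\Big(\frac h\tau\Big)^{1/2}d\tau\le\frac{\sqrt3}2|f|_{3/2}^3 .\qedhere
\]
\end{proof}

Assume (g0) and (g2), and fix $m,\delta>0$ with $g(s)\le-ms$ on $[0,\delta]$. Let $u$ be a solution, and set $W=qV_u$ and $K=\sqrt q\,h/r$. Then
\begin{equation}\label{ode}
u''+\frac{u'}r=Wu-g(u),\qquad W'=-\frac{2K^2}r,\qquad K^2\le W .
\end{equation}
As $u$ is radial and in $H^1$, it tends to $0$ at infinity. So $W-g(u)/u$ is bounded, and uniqueness for linear equations shows that $u(0)\ne0$ and that all the zeros are simple. Moreover,
\begin{equation}\label{sub}
\Delta|u|\ge m|u|\quad\text{where }0<|u|\le\delta .
\end{equation}
Thus $|u|$ exceeds $\delta$ somewhere in each nodal interval. In particular, if $|u|\le\delta$ on $[R,\infty)$, then $u$ has no zero there, and so every solution is $k$-nodal for some $k$. The same remarks apply to the Dirichlet problem in a ball, where in addition $u'\ne0$ on the boundary.

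\begin{lemma}\label{ident}
Let $u$ be a solution, $A=A(u)$, $N=N(u)$ and $E=\frac12(u')^2+G(u)-\frac12Wu^2$. Then
\begin{equation}\label{E}
E(r)=\int_r^\infty\big((u')^2-K^2u^2\big)\frac{ds}s,
\end{equation}
\begin{equation}\label{PN}
\int G(u)=qN,\qquad\int g(u)u=A+3qN,
\end{equation}
\begin{equation}\label{abs}
\int|E|\le\frac{A+qN}2,\qquad\int|G(u)|\le A+2qN .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode}, $E'=(K^2u^2-(u')^2)/r$, so $E$ has a limit at infinity. Since $|G(u)|\le Cu^2$, we have $\int|E|<\infty$, and the limit is $0$. This proves \eqref{E}. Fubini's theorem now gives $\int E=(A-qN)/2$ and the first bound in \eqref{abs}. Because $G(u)=E-\frac12(u')^2+\frac12Wu^2$ and $\int Wu^2=3qN$, the first identity in \eqref{PN} and the second bound in \eqref{abs} follow. The remaining identity is obtained by testing the equation with $u$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

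\subsection{Preliminaries}

In this subsection and in the next we only use (g0)--(g2). By (g1) and (g2), the function $f=g$ satisfies, for all $S,\alpha>0$,
\begin{equation}\label{unif}
f(s)\le-ms\ \text{ on }[0,\delta],\qquad|f(s)|\le C_Ss\ \text{ on }[0,S],\qquad f(s)\le C_\alpha e^{\alpha s^2}\ \text{ on }[0,\infty).
\end{equation}
Let $g_j$ be the odd piecewise affine function that interpolates $g$ at the points $i/j$, $0\le i\le j^2$, and is constant on $[j,\infty)$. Let $G_j$ be its primitive vanishing at $0$. Each $g_j$ is bounded and Lipschitz, and $g_j\to g$ locally uniformly. After halving $\delta$, the $g_j$ satisfy \eqref{unif} uniformly for large $j$.

Functions in $H^1_0(B_R)$ are extended by zero, and $B_\infty=\RD$.

\begin{lemma}\label{comp}
Let $f_j$ be odd continuous functions that satisfy \eqref{unif} uniformly and converge locally uniformly to $f$. Let $F_j,F$ be the primitives vanishing at $0$, and let $0\le q_j\to q$ and $R_j\to\infty$, with $R_j=\infty$ allowed. Suppose that $u_j\in H^1_0(B_{R_j})$ is a $k$-nodal solution of $-\Delta u+q_jV_uu=f_j(u)$ in $B_{R_j}$, and that $A(u_j)+N(u_j)$ is bounded. Then there is a $k$-nodal solution $u$ of $-\Delta u+qV_uu=f(u)$ in $\RD$ such that, along a subsequence,
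\[
A(u_j)\to A(u),\qquad N(u_j)\to N(u),\qquad\int F_j(u_j)\to\int F(u).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{ineq}, $\int u_j^4$ is bounded, so
\[
r|u_j(r)|^3\le3\int_r^\infty u_j^2|u_j'|\,s\,ds\le C .
\]
Hence $|u_j|\le\delta$ for $r\ge R_0$, with $R_0$ independent of $j$. By \eqref{sub}, $u_j$ has no zero in $[R_0,R_j)$, and comparison gives
\begin{equation}\label{decay}
|u_j(r)|\le\delta e^{-\sqrt m(r-R_0)}\quad\text{for }r\ge R_0 .
\end{equation}
Thus $(u_j)$ is bounded in $H^1$. By the Trudinger-Moser inequality, $e^{\alpha u_j^2}$ is bounded in $L^2(B_{R_0})$ for some $\alpha>0$. Since $-\Delta|u_j|\le C_\alpha e^{\alpha u_j^2}$ on $\{|u_j|>\delta\}\subset B_{R_0}$, the maximum principle and the $H^2$ estimate bound $(u_j)$ in $L^\infty$.

It follows that $\Delta u_j$ is bounded in $B_{R_j}$, so a subsequence converges in $C^1_{\rm loc}$ to some $u\in\Hr$. By \eqref{NV}, \eqref{decay} and dominated convergence, we may pass to the limit in $V_{u_j}$, $N(u_j)$, $\int F_j(u_j)$ and $\int f_j(u_j)u_j$. So $u$ solves the limit equation, and it is $C^2$ because it is radial with continuous Laplacian. Testing the equations with $u_j$ and $u$ gives $A(u_j)\to A(u)$.

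Finally, $\max_{[0,R_0]}|u_j|>\delta$, so $u\ne0$. The zeros of $u$ are simple and lie in $(0,R_0)$. By the $C^1$ convergence on $[0,R_0]$, there are exactly $k$ of them.
\end{proof}

\subsection{The minimax scheme}

For $u\in\Hr$, let $Z(u)$ be the number of its changes of sign, namely the supremum of the $n$ for which there are $0<r_0<\dots<r_n$ with $u(r_{i-1})u(r_i)<0$ for $1\le i\le n$. Let $D$ be the closed unit ball of some norm on $\R^{k+1}$. A \emph{test map} is an odd continuous map $\gamma_0:D\to\Hr$ whose values are uniformly bounded, are supported in a fixed ball, and satisfy $Z\le k$.

\begin{proposition}\label{mm}
Let $\varphi\in C^1([0,\infty))$ be concave and increasing, with $\varphi(0)=0$ and $\varphi(\infty)=\infty$. Put
\[
Q(u)=\tfrac12\big(A(u)+\varphi(N(u))\big),\qquad I(u)=Q(u)-\int G(u).
\]
Let $\gamma_0$ be a test map with $I\circ\gamma_0<0$ on $\partial D$, and let $b=\max_DI\circ\gamma_0$. Then for almost every $t\in(0,1)$ there is a $k$-nodal solution $v$ of \eqref{eq} with coupling constant
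\[
q_t=t^2\varphi'(y),\qquad\text{where }y=t^2N(v),
\]
and it satisfies
\begin{equation}\label{level}
A(v)+\varphi(y)-2y\varphi'(y)\le2b/t .
\end{equation}
\end{proposition}

\begin{proof}
Fix a large $j$. Let $X$ be the radial subspace of $H^1_0(B_j)$, with norm $A^{1/2}$. For $t\in(0,1]$ define on $X$
\[
I_t(u)=tQ(u)-\int G_j(u).
\]

\emph{Step 1. A map that lowers the energy and creates no change of sign.}
Choose $\mu$ larger than the Lipschitz constant of $g_j$. Then $f(s)=g_j(s)+\mu s$ is increasing and has the sign of $s$. For $u\in X$, let $Tu$ be the unique minimizer on $X$ of the strongly convex functional
\[
\Psi_u(v)=\frac t2\big(A(v)+\varphi'(N(u))N(v)\big)+\int\Big(\frac\mu2v^2-f(u)v\Big).
\]
Thus $v=Tu$ solves
\begin{equation}\label{T}
-t\Delta v+\big(t\varphi'(N(u))V_v+\mu\big)v=f(u)\quad\text{in }B_j,
\end{equation}
and $v\in C^1(\overline{B_j})$. The map $T$ is odd. It is continuous, because strong convexity gives
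\[
t\|T\tilde u-Tu\|_X\le\|\Psi_{\tilde u}'(Tu)-\Psi_u'(Tu)\|_{X^*},
\]
and the right-hand side tends to $0$ as $\tilde u\to u$. Since $\varphi$ is concave and the primitive of $f$ is convex,
\begin{equation}\label{descent}
I_t(Tu)-I_t(u)\le\Psi_u(Tu)-\Psi_u(u)\le-\frac t2A(Tu-u).
\end{equation}
Let $\omega$ be a component of $\{r\in[0,j):v(r)\ne0\}$. Testing \eqref{T} with $v1_\omega$ gives $\int1_\omega f(u)v>0$, so $uv>0$ somewhere in $\omega$. Therefore
\begin{equation}\label{Z}
Z(Tu)\le Z(u).
\end{equation}

\emph{Step 2. The minimax level.}
Let $\Gamma_t$ be the set of odd continuous maps $\gamma:D\to X$ with $Z\circ\gamma\le k$ on $D$ and $I_t\circ\gamma<0$ on $\partial D$. Define
\[
b_j(t)=\inf_{\gamma\in\Gamma_t}\ \sup\{I_t(\gamma(\sigma)):\sigma\in D,\ Z(\gamma(\sigma))=k\}.
\]
We check that the set on the right is nonempty and that $b_j(t)>0$. As $G_j(s)\le C|s|^3$, there are $\varrho,c>0$, depending on $j$ and $t$, such that $I_t\ge0$ where $A\le\varrho$ and $I_t\ge c$ where $A=\varrho$. For $\gamma\in\Gamma_t$, the set $O=\{\sigma\in D:A(\gamma(\sigma))<\varrho\}$ is then a bounded symmetric open neighbourhood of $0$ in $\R^{k+1}$. By the Borsuk-Ulam theorem there is $\sigma\in\partial O$ such that $u=\gamma(\sigma)$ satisfies
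\[
\int r^iu=0\quad\text{for }0\le i<k .
\]
If $Z(u)<k$, there would be a polynomial $P\ne0$ of degree $Z(u)$ with $Pu\ge0$, which is impossible since $u\ne0$. Hence $Z(u)=k$ and $I_t(u)\ge c$.

Both $I_t$ and $b_j(t)$ are nondecreasing in $t$, and $\Gamma_t$ shrinks as $t$ grows. Also $I_1\circ\gamma_0\to I\circ\gamma_0$ uniformly as $j\to\infty$. So $\gamma_0\in\Gamma_t$ for all $t\in(0,1]$ when $j$ is large, and
\begin{equation}\label{bj}
0<b_j(t)\le b+o_j(1)\quad\text{uniformly in }t .
\end{equation}

\emph{Step 3. A $k$-nodal solution in the ball.}
Suppose that $b_j$ is differentiable at $t\in(0,1)$. For small $\eta>0$, choose $\gamma\in\Gamma_{t+\eta}$ for which the supremum defining $b_j(t+\eta)$ is at most $b_j(t+\eta)+\eta$. Let $T$ be the map of Step 1 for the parameter $t$. By \eqref{descent} and \eqref{Z}, $T\circ\gamma\in\Gamma_t$. So there is $u_\eta\in\gamma(D)$ such that $v_\eta=Tu_\eta$ satisfies $Z(v_\eta)=k$ and $I_t(v_\eta)\ge b_j(t)-\eta$. By \eqref{Z}, $Z(u_\eta)=k$ as well. Consequently
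\[
b_j(t)-\eta\le I_t(v_\eta)\le I_t(u_\eta)=I_{t+\eta}(u_\eta)-\eta Q(u_\eta)\le b_j(t+\eta)+\eta-\eta Q(u_\eta).
\]
As $\eta\to0$, we obtain $\limsup Q(u_\eta)\le b_j'(t)+2$ and $I_t(v_\eta)\to b_j(t)$. By \eqref{descent}, we also obtain $A(v_\eta-u_\eta)\to0$.

By \eqref{T}, $(v_\eta)$ is bounded in $W^{2,3}(B_j)$. Along a sequence, $v_\eta\to w_j$ in $C^1(\overline{B_j})$ and $u_\eta\to w_j$ in $X$. Hence $Tw_j=w_j$, and
\[
t\big(-\Delta w_j+\varphi'(N(w_j))V_{w_j}w_j\big)=g_j(w_j),\qquad I_t(w_j)=b_j(t),\qquad Q(w_j)\le b_j'(t)+2 .
\]
Since $b_j(t)>0$, $w_j$ is not zero. So $w_j(0)\ne0$ and all its zeros, including $r=j$, are simple. By the $C^1$ convergence, $w_j$ is $k$-nodal.

\emph{Step 4. The limit $j\to\infty$.}
By \eqref{bj}, monotonicity and Fatou's lemma, $\int_0^1\liminf_jb_j'(t)\,dt\le b$. So, for almost every $t$, $Q(w_j)$ is bounded along a subsequence. Since $\varphi(\infty)=\infty$, so is $A(w_j)+N(w_j)$. We apply Lemma \ref{comp} with $f_j=g_j/t$ and $q_j=\varphi'(N(w_j))$. It gives a $k$-nodal function $u$ with
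\[
t\big(-\Delta u+\varphi'(y)V_uu\big)=g(u),\qquad y=N(u),\qquad tQ(u)-\int G(u)\le b .
\]
Put $v(x)=u(\sqrt t\,x)$. Then $V_u(\sqrt t\,r)=tV_v(r)$, $A(v)=A(u)$ and $y=t^2N(v)$. So $v$ solves \eqref{eq} with coupling constant $q_t$. By \eqref{PN},
\[
\int G(u)=t\int G(v)=tq_tN(v)=ty\varphi'(y),
\]
and \eqref{level} follows.
\end{proof}

\subsection{Conclusion of the proof}

Assume (g0)--(g3). Fix $\zeta>0$ with $G(\zeta)>0$ and $g(\zeta)>0$. If (g4) holds, take $\zeta>\beta$ with $g>0$ on $[\beta,\zeta]$.

If $g$ has a zero in $(\zeta,\infty)$, let $s_*$ be the first one and redefine $g(s)=0$ for $|s|\ge s_*$, as in \cite{BL1}. Conditions (g0)--(g3) are preserved. By the maximum principle, every solution of the new equation satisfies $|u|\le s_*$, and so it solves the original one. With this convention we always have
\begin{equation}\label{Gpos}
G(s)\ge G(\zeta)>0\quad\text{for }|s|\ge\zeta .
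\end{equation}
From now on, the constants depend only on $g$.

The next lemma is a quantitative variant of the construction in \cite[Theorem 10]{BL2}.

\begin{lemma}\label{test}
There are $c_0,C_0>0$ such that for each $k\ge0$ there is a test map $\gamma_0$ with the following property. If $q\le c_0(k+1)^{-2}$, then $J_q\circ\gamma_0<0$ on $\partial D$ and $J_q\circ\gamma_0\le C_0(k+1)^2$ on $D$.
\end{lemma}

\begin{proof}
Put $n=k+1$, $G_*=\max_{[0,\zeta]}|G|$ and $R=4n(\zeta^2+4G_*)/G(\zeta)$. Let $D=\{\sigma\in\R^n:\sum|\sigma_i|\le1\}$. For $\sigma\in\partial D$, set $x_i=R(|\sigma_1|+\dots+|\sigma_i|)$, with $x_0=0$, and
\[
u_\sigma(r)=\zeta\sign(\sigma_i)\min\{1,\,r-x_{i-1},\,x_i-r\}\ \text{ on }[x_{i-1},x_i],\qquad u_\sigma=0\ \text{ on }[R,\infty).
\]
The map $\sigma\mapsto u_\sigma$ is odd and $Z(u_\sigma)\le k$. It is continuous into $\Hr$, by dominated convergence applied to the derivatives. On $[0,R]$ we have $|u_\sigma|=\zeta$ outside a set of length at most $2n$. Hence
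\[
A(u_\sigma)\le2nR\zeta^2,\qquad N(u_\sigma)\le\frac{\zeta^6R^4}{16},\qquad\int G(u_\sigma)\ge\frac{G(\zeta)R^2}2-4nRG_* .
\]
If $q\zeta^6R^2\le4G(\zeta)$, these bounds give $J_q(u_\sigma)\le-G(\zeta)R^2/8$. They also give $J_q(\tau u_\sigma)\le CR^2$ for $\tau\in[0,1]$. We take $\gamma_0(\tau\sigma)=\tau u_\sigma$.
\end{proof}

The following estimate will allow us to remove the truncation.

\begin{lemma}\label{gap}
Let $L\ge1$ and let $u$ be a solution of \eqref{eq} with $A(u)\le3L$ and $qN(u)=L$. Then $qL^4\ge c$. If {\rm(g4)} and {\rm(g5)} hold, then $qL\ge c$.
\end{lemma}

\begin{proof}
By Lemma \ref{ineq} and \eqref{abs},
\begin{equation}\label{start}
L\le q\Big(\int|u|^3\Big)^2,\qquad\int|G(u)|\le5L .
\end{equation}

\emph{Step 1. The general case.}
Let $R$ be the largest radius at which $|u|=\delta$. For $r\ge R$ we have $|G(u)|\ge mu^2/2$. So $\int_R^\infty u^2r\,dr\le CL$ and
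\[
R\delta^2\le2\int_R^\infty|uu'|\,r\,dr\le CL .
\]
Hence $\int\min\{|u|,\zeta\}^3\le CL^2$. By \eqref{Gpos} and \eqref{start}, the set $\{|u|>\zeta\}\subset\RD$ has area at most $CL$. The embedding $W^{1,6/5}(\RD)\subset L^3(\RD)$, in its homogeneous form, and H\"older's inequality give
\[
\int(|u|-\zeta)_+^3\le CL\,A(u)^{3/2}\le CL^{5/2}.
\]
Thus $\int|u|^3\le CL^{5/2}$, and \eqref{start} yields $qL^4\ge c$.

\emph{Step 2. Cases {\rm(a)} and {\rm(b)}.}
Assume (g4). Choose $d\in(0,\beta/2)$ with $g\ge c>0$ on $[\beta-2d,\beta+2d]$. Let $\chi$ be odd and smooth, with $1_{[\beta-d,\beta+d]}\le\chi\le1_{[\beta-2d,\beta+2d]}$ on $(0,\infty)$. Testing the equation with $\chi(u)$ gives
\[
\int g(u)\chi(u)\le C\Big(A(u)+\int Wu^2\Big)\le CL .
\]
So the set where $\big||u|-\beta\big|\le d$ has area at most $CL$. Elsewhere $|G(u)|\ge c\min\{u^2,1\}$. Therefore
\begin{equation}\label{mass}
\int\min\{u^2,1\}\le CL .
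\end{equation}
In case (a) of (g5) we have $|u|\le s_*$. If (a) fails, $g$ has not been modified, and in case (b) we have $|s|^3\le C(|G(s)|+\min\{s^2,1\})$. Either way $\int|u|^3\le CL$, and \eqref{start} gives $qL\ge c$.

\emph{Step 3. Case {\rm(c)}.}
We may assume that (a) fails. There are $\theta\in(2,3)$ and $C_1>0$ with $sg(s)-\theta G(s)\le C_1$ for all $s$. Put $\kappa=3-\theta$ and
\[
\Phi(r)=\int_0^rK^2u^2s\,ds,\qquad B(r)=(W-K^2)h=2qh(r)\int_r^\infty\frac{u^2h}s\,ds .
\]
Then $\Phi(\infty)=L$ and, as $h$ is nondecreasing, $0\le B\le2(L-\Phi)$. Differentiation and \eqref{ode} show that
\[
\int_0^rWu^2s\,ds=3\Phi+B,\qquad2\int_0^rG(u)s\,ds=2\Phi+B+r^2E,
\]
\[
ruu'=\int_0^r\big((u')^2+Wu^2-g(u)u\big)s\,ds .
\]
Combining these identities, we get
\[
(3-\theta)\Phi\le\Big(\frac\theta2-1\Big)B+ruu'+\frac\theta2r^2E+C_1r^2 .
\]
With the bound on $B$, this becomes
\begin{equation}\label{local}
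L-\Phi(r)\ge\kappa L-r|uu'|-\tfrac32r^2|E|-C_1r^2 .
\end{equation}

Fix $\lambda_2>0$ with $C_1\lambda_2^2\le\kappa/4$, and put $\lambda_1=e^{-30/\kappa}\lambda_2$. By \eqref{abs}, $\int(|E|+(u')^2)\le5L$. So there is $r_0\in[\lambda_1\sqrt L,\lambda_2\sqrt L]$ at which
\begin{equation}\label{pigeon}
r_0^2\big(|E|+(u')^2\big)\le\kappa L/6 .
\end{equation}
By \eqref{NV}, $h(r)^3\le3N(u)r^2$, and then $W(r)\le Cq\,N(u)^{2/3}r^{-2/3}$. Together with \eqref{E}, this gives
\begin{equation}\label{outer}
W(r)\le C(qL)^{1/3},\qquad E(r)\le3/\lambda_1^2\qquad\text{for }r\ge\lambda_1\sqrt L .
\end{equation}
Fix $S\ge1$ with $G(S)>1+3/\lambda_1^2$. We may suppose $qL$ so small that $WS^2\le2$ in \eqref{outer}, since otherwise we are done. Then $|u|$ never equals $S$ for $r\ge\lambda_1\sqrt L$, so $|u|<S$ there. By Step 1 we may also suppose $L\ge(4S/\kappa)^2$. By \eqref{pigeon}, $r_0|uu'|(r_0)\le S\sqrt L\le\kappa L/4$. Now \eqref{local}, \eqref{pigeon}, \eqref{outer} and \eqref{mass} give
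\[
\frac{\kappa L}4\le L-\Phi(r_0)\le\int_{r_0}^\infty Wu^2r\,dr\le C(qL)^{1/3}L,
\]
that is, $qL\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma_0$ be the map of Lemma \ref{test} and let $q_0=c_0(k+1)^{-2}$. Proposition \ref{mm} with $\varphi(y)=q_0y$ gives a $k$-nodal solution for $q=t^2q_0$, for almost every $t\in(0,1)$. This proves (ii).

For (i) and (iii), fix $q\le q_0$, put $L=\max\{1,2C_0\}(k+1)^2$ and take
\[
\varphi(y)=\begin{cases}qy,&qy\le L,\\ L+L\log(qy/L),&qy>L.\end{cases}
\]
Since $\varphi(y)\le qy$, Proposition \ref{mm} applies, with $b\le L/2$. Let $v_t$ be the solution it gives for an admissible $t\in(1/2,1)$. We have $\varphi'\le q$ and $y\varphi'(y)=\min\{qy,L\}\le\varphi(y)$. So \eqref{level} yields
\[
A(v_t)\le3L,\qquad q_t\le q,\qquad q_tN(v_t)=\min\{qy,L\}.
\]
If $qy\ge L$, Lemma \ref{gap} gives $qL^4\ge c$, and $qL\ge c$ under (g4) and (g5). This is excluded in the ranges of (i) and (iii), if the constant in the theorem is small enough. Hence $qy<L$, and so $q_t=t^2q$ and $N(v_t)\le4L/q$. We let $t\to1$ through admissible values and apply Lemma \ref{comp}.
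\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s4}

Let $u$ be a $k$-nodal solution and put $\e=\sqrt q$. We must show that $k+1\le C/\e$. The assumptions give $g(s)\le-ms+Cs^p$ for all $s\ge0$. By \eqref{PN} and Lemma \ref{ineq},
\[
A(u)+3qN(u)\le\int\big(C|u|^{p+1}-mu^2\big)\le C\int u^4\le\frac C\e\big(A(u)+qN(u)\big).
\]
Hence $\e\le C$, and it suffices to prove that $k\le C/\e$.

Put $\nu=(p-1)/2\in(0,1)$ and
\[
w=m+W,\qquad a=c_1w^{1/(2\nu)},\qquad\Theta=a^2\sqrt w .
\]
We choose $c_1>0$ so small that
\begin{equation}\label{small}
W(r)-\frac{g(s)}s\ge\frac{w(r)}2,\qquad G(s)-\frac12W(r)s^2\le0\qquad\text{for }0<|s|\le a(r).
\end{equation}
By \eqref{ode}, $w$ is nonincreasing and $(r^2W)'=2r(W-K^2)\ge0$. Thus $w(r)/4\le w(2r)\le w(r)$, and $a$ and $\Theta$ have similar doubling properties. We shall also use the bound
\begin{equation}\label{dyad}
\int_\rho^{2\rho}u^2\,dr\le\frac{h(2\rho)}\rho=\frac{2K(2\rho)}\e .
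\end{equation}

Let $z_1<\dots<z_k$ be the zeros of $u$ and let $z_{k+1}=\infty$. For $1\le i\le k$, let $x_i$ be a maximum point of $|u|$ in $(z_i,z_{i+1})$ and let $M_i=|u(x_i)|$. By \eqref{small}, $M_i>a(x_i)\ge c$. Finally, put $\rho_0=s_0/\e$, where $s_0\ge1$ is a large constant to be fixed. We count separately the points $x_i$ on the two sides of $2\rho_0$.

\emph{Step 1. The inner region.}
In $(z_i,z_{i+1})$ we have $\Delta|u|\ge-CM_i^p$. So $|u(r)|\ge M_i-CM_i^p(r-x_i)^2$ for $x_i\le r<z_{i+1}$. Hence $|u|\ge M_i/2$ on an interval $[x_i,x_i+cM_i^{-\nu}]$, whose length is at most $C$. This interval lies in $(z_i,z_{i+1})$ and in $\Omega=\{r:|u(r)|\ge a(r)/2\}$, and it contributes at least $c$ to $\int_\Omega|u|^\nu dr$.

Let $Y(\rho)=\e\int_{\Omega\cap[\rho,2\rho]}|u|^\nu dr$ and $K_\rho=K(2\rho)$. On $[\rho,2\rho]$ we have $a\ge c(1+K_\rho)^{1/\nu}$. We use \eqref{dyad} twice, first with H\"older's inequality and then with the bound $|u|^\nu\le Cu^2a^{\nu-2}$ on $\Omega$. This gives
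\[
Y(\rho)\le C(\e\rho)^{1-\nu/2}K_\rho^{\nu/2},\qquad Y(\rho)\le C(1+K_\rho)^{-2(1-\nu)/\nu}.
\]
Distinguishing whether $K_\rho\le(\e\rho)^{-1}$ or not, we find
\[
Y(\rho)\le C\min\{1,(\e\rho)^{1-\nu}\}.
\]
In particular, each interval $[\rho,2\rho]$ contains at most $C/\e$ zeros of $u$. Summing over dyadic intervals, we also see that at most $C(s_0)/\e$ of the points $x_i$ lie in $(0,2\rho_0]$.

\emph{Step 2. A bound on the Hamiltonian.}
We claim that, for $s_0$ large,
\begin{equation}\label{minE}
\min_{[\rho,2\rho]}E\le\frac{Ca(\rho)^2}{(\e\rho)^2}\quad\text{for all }\rho\ge\rho_0 .
\end{equation}
Suppose that the minimum $E_0$ is positive, and let $a_*=a(2\rho)$. By \eqref{dyad} and $K^2\le w$, the part of $[\rho,2\rho]$ where $|u|\ge a_*$ has length at most
\[
\frac{2K_\rho}{\e a_*^2}\le\frac C\e\,w(2\rho)^{1/2-1/\nu}\le\frac C\e\le\frac\rho2 .
\]
On the remaining part, \eqref{small} gives $|u'|\ge\sqrt{2E_0}$. So $u$ is monotone on each of its components, and each component has length at most $2a_*/\sqrt{2E_0}$. All but at most two of the components contain a zero of $u$, so by Step 1 there are at most $C/\e$ of them. Hence $\rho/2\le Ca_*/(\e\sqrt{E_0})$, which is \eqref{minE}.

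\emph{Step 3. A weighted gradient estimate.}
An integration by parts gives
\[
\int_\rho^\infty K^2u^2\frac{ds}s=q\int_\rho^\infty\frac{h^2h'}{s^4}\,ds\le\frac4{3\e}\int_\rho^\infty\frac{K^3}{s^2}\,ds .
\]
We evaluate \eqref{E} at the minimum point in \eqref{minE} and obtain, for $\rho\ge\rho_0$,
\[
\int_{2\rho}^{4\rho}\frac{(u')^2}\Theta\,dr\le\frac{C\rho}{\Theta(\rho)}\int_{2\rho}^\infty(u')^2\frac{ds}s\le\frac C{\e^2\rho}+\frac{C\rho}{\e\,\Theta(\rho)}\int_\rho^\infty\frac{K^3}{s^2}\,ds .
\]
We sum over $\rho=2^j\rho_0$, $j\ge0$. Since $\Theta$ is nonincreasing, $\sum_{\rho\le s}\rho/\Theta(\rho)\le2s/\Theta(s)$. Moreover, $K^3/s\le-\frac12\sqrt w\,w'$ by \eqref{ode}. Therefore
\begin{equation}\label{grad}
\int_{2\rho_0}^\infty\frac{(u')^2}\Theta\,dr\le\frac C\e+\frac C\e\int_m^\infty\tau^{-1/\nu}\,d\tau\le\frac C\e .
\end{equation}
The last integral converges because $p<3$.

\emph{Step 4. The outer region.}
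Let $x_i>2\rho_0$, and let $y$ be the last point of $(x_i,z_{i+1})$ at which $|u|=a$. On $(y,z_{i+1})$, the function $v=|u|$ satisfies $(rv')'\ge rwv/2>0$ by \eqref{small}. As $v$ tends to $0$ at $z_{i+1}$, it follows that $v'<0$ there.

Put $d=8/\sqrt{w(y)}$. For $s_0$ large we have $d\le y$. If $v>a(y)/2$ on all of $[y,y+d]$, then $(rv')'\ge y\,w(y)a(y)/16$ on this interval. Hence
\[
-v'(r)\ge\frac{w(y)a(y)}{32}(y+d-r),
\]
and integration gives $v(y+d)\le0$, a contradiction. So $v(\tilde y)=a(y)/2$ at some $\tilde y\in(y,y+d]$ with $\tilde y<z_{i+1}$. By the Cauchy-Schwarz inequality,
\[
\int_y^{\tilde y}\frac{(u')^2}\Theta\,dr\ge\frac{a(y)^2}{4d\,\Theta(y)}=\frac1{32}.
\]
By \eqref{grad}, at most $C/\e$ of the points $x_i$ exceed $2\rho_0$. Together with Step 1, this proves the theorem.\qed

\section{Proof of Theorem \ref{cubic}}\label{s5}

In this section $g$ is not modified. Fix $k\ge0$ and $q_0\in(0,\ell^2)$. We construct a test map with $J_{q_0}\circ\gamma_0<0$ on $\partial D$, by placing $k+1$ rings at very different scales.

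Choose $\ell'\in(\sqrt{q_0},\ell)$ and $C_2>0$ with $G(s)\ge\ell's^4-C_2s^2$ for all $s$. As in \cite{PR}, the energy of a thin ring is governed by the one-dimensional functional
\[
\mathcal E(U)=\int_\R\Big(\frac12(U')^2-\ell'U^4\Big)dx+\frac{q_0}6\Big(\int_\R U^2dx\Big)^3 .
\]
For $U=\lambda/\cosh x$ with $\lambda^2=1/(2\sqrt{q_0})$, we compute $\mathcal E(U)=\frac23\lambda^2(1-\ell'/\sqrt{q_0})<0$. Moreover $\mathcal E(\tau U(\tau\,\cdot))=\tau^3\mathcal E(U)$. After a cut-off, a scaling and a translation, we thus find a nonnegative $U\in C_c^\infty(0,1)$ with $\mathcal E(U)<0$.

For $\tau,H\ge0$ put
\[
\psi_\tau(r)=\tau U\big(\max\{1,\tau\}(r-1)\big),\qquad M(\tau)=\int\psi_\tau^2,
\]
\[
e_H(\tau)=\frac12A(\psi_\tau)-\ell'\int\psi_\tau^4+\frac{q_0}6\big((H+M(\tau))^3-H^3\big)+M(\tau).
\]
Each $\psi_\tau$ is supported in $(1,2)$. For fixed $H$ we have $e_H(\tau)=\tau^3(\mathcal E(U)+o(1))$ as $\tau\to\infty$. So $e_H$ is bounded above and tends to $-\infty$.

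Starting from $H_0=0$ and $B_{-1}=1$, choose successively, for $i=0,\dots,k$, numbers $B_i$, $\tau_i$ and $H_{i+1}$ with
\[
B_i\ge\max\{4B_{i-1},\sup e_{H_i}\},\qquad e_{H_i}(\tau_i)<-kB_i,\qquad H_{i+1}=H_i+\max_{[0,\tau_i]}M .
\]
Let $R_i=\eta\sqrt{B_i}$, with $\eta>0$ so small that $C_2R_k^2\le1$. On $D=[-1,1]^{k+1}$ define
\[
\gamma_0(\sigma)(r)=\sum_{i=0}^k\frac{\sign(\sigma_i)}{R_i}\,\psi_{|\sigma_i|\tau_i}\Big(\frac r{R_i}\Big).
\]
The summands have constant sign and are supported in the disjoint intervals $(R_i,2R_i)$, so $\gamma_0$ is a test map. On the $i$-th interval, $h$ starts from a value not exceeding $H_i$ and increases by $M=M(|\sigma_i|\tau_i)$. So this interval contributes at most $((H_i+M)^3-H_i^3)/(3R_i^2)$ to $N=\int_0^\infty h^2h'r^{-2}dr$. Therefore
\[
J_{q_0}(\gamma_0(\sigma))\le\frac1{\eta^2}\sum_{i=0}^k\frac{e_{H_i}(|\sigma_i|\tau_i)}{B_i}.
\]
Every term of the sum is at most $1$, and on $\partial D$ one of them is less than $-k$. Hence $J_{q_0}\circ\gamma_0<0$ on $\partial D$.

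Proposition \ref{mm} with $\varphi(y)=q_0y$ now gives, for almost every $t\in(0,1)$, a $k$-nodal solution $v_t$ with coupling constant $q_t=t^2q_0$ and
\begin{equation}\label{last}
A(v_t)-q_tN(v_t)\le2b/t .
\end{equation}
Letting $q_0\uparrow\ell^2$ along a sequence and taking the union of the null sets over $k$, we obtain the first assertion.

Suppose finally that $sg(s)\ge\theta G(s)$ with $\theta>4$. Then $G(s)/s^\theta$ is nondecreasing on $(0,\infty)$, so (g3) gives $\ell=\infty$, and $q_0>0$ is arbitrary. By \eqref{PN}, $A(v_t)\ge(\theta-3)q_tN(v_t)$. With \eqref{last}, this bounds $N(v_t)$ and $A(v_t)$ as $t\to1$. Lemma \ref{comp} then provides a $k$-nodal solution for $q=q_0$.\qed

\end{document}
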